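# Ricci shrinkers with pinched Weyl curvature are round cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete gradient shrinking Ricci soliton of dimension $n\ge4$ with $|W|^2\le R^2/(10n^2)$ is flat or a finite quotient of a round cylinder $S^k\times\mathbb R^{n-k}$. No other curvature assumption is made, and the order $n^{-2}$ is optimal. For $n\ge10$ we deduce the sharp gap around the locally conformally flat shrinkers, with extremal case $S^{n-2}\times\mathbb R^2$. The proof rests on a new monotonicity property of $|\mathrm{Rm}|/|\mathrm{Ric}|$ under Hamilton's ODE.

## 1. Introduction

A *shrinker* is a complete connected Riemannian manifold $(M^n,g)$ with a function $f$ such that $\mathrm{Ric}+\nabla^2f=\frac12g$. We write $R$ for the scalar curvature, $W$ for the Weyl tensor, and $|W|^2=\sum W_{ijkl}^2$. Throughout, $n\ge4$.

### Previous results

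X. Cao, B. Wang and Z. Zhang [CWZ] proved the identity $\int|\nabla \mathrm{Ric}|^2e^{-f}=\int|\operatorname{div}\mathrm{Rm}|^2e^{-f}$ on shrinkers with Ricci curvature bounded below and curvature of at most exponential growth. They deduced that a shrinker with $W=0$ and Ricci curvature bounded below is a quotient of $\mathbb R^n$, $S^n$ or $S^{n-1}\times\mathbb R$.

The auxiliary hypotheses are now known to be unnecessary. The identity holds on every shrinker, by Munteanu–Sesum [MS] together with the weighted $L^2$ curvature estimate of Li–Wang [LW]. The classification for $W=0$ without further assumptions is due to Z.-H. Zhang [Z]; see also [NW, PW]. What remains is to weaken the hypothesis $W=0$. The strongest results in this direction that I know are the following.

* **Other vanishing conditions.** Shrinkers are classified, up to an Einstein factor, if $\operatorname{div}W=0$ [FG, MS], if the Bach tensor vanishes [CC], or if $\operatorname{div}^4W=0$ [CMM]. The case $\iota_{\nabla f}W=0$ is treated in [LY].

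* **Pinching in all dimensions.** Huisken's theorem [Hu] covers closed shrinkers for which both $W$ and the traceless Ricci tensor $\mathrm{Ric}_0$ are small. Catino [Ca] obtained the conformally flat list assuming $\mathrm{Ric}\ge0$ and
$$|W|\,R\le\sqrt{\tfrac{2(n-1)}{n-2}}\Big(|\mathrm{Ric}_0|-\tfrac{R}{\sqrt{n(n-1)}}\Big)^2 .$$
The right side vanishes on $S^{n-1}\times\mathbb R$, so this condition does not contain any cone $|W|\le\epsilon R$.

* **Isotropic curvature.** Four-dimensional shrinkers with positive isotropic curvature are quotients of $S^4$ or $S^3\times\mathbb R$ [LNW]. This covers $|W|^2<R^2/6$ for $n=4$. Brendle–Tsiamis [BT] prove the analogue in all dimensions for uniformly positive isotropic curvature.

### New results

**Theorem A.** *Let $(M^n,g,f)$ be a shrinker with*
$$|W|^2\le \frac{R^2}{10\,n^2}. \tag{1.1}$$
*Then $M$ is isometric to $\mathbb R^n$ or to a finite quotient of a round cylinder $S^k\times\mathbb R^{n-k}$, $3\le k\le n$.*

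On $S^k\times\mathbb R^{n-k}$ one has
$$\frac{|W|^2}{R^2}=\frac{2(n-k)(n-k-1)}{k(k-1)(n-1)(n-2)}. \tag{1.2}$$
This determines exactly which $k$ occur. For large $n$, the Euclidean factor can have any dimension up to about $0.18\,n$. The cylinders with $k\le n-2$ are not conformally flat and do not have positive isotropic curvature.

Theorem A contains the classification of [CWZ, Z] for $n\ge 4$, and it is new for $n\ge5$. It also gives the following sharp result.

**Corollary B (sharp gap).** *Let $n\ge10$, and let $(M^n,g,f)$ be a shrinker with*
$$|W|^2\le\frac{4R^2}{(n-1)(n-2)^2(n-3)} .$$
*Then either $W\equiv0$ and $M$ is $\mathbb R^n$ or a finite quotient of $S^n$ or $S^{n-1}\times\mathbb R$, or equality holds everywhere and $M$ is a finite quotient of $S^{n-2}\times\mathbb R^2$.*

The proof also yields a family of preserved curvature conditions.

**Corollary C.** *If $\frac2{n-1}<\theta<\frac2{n-1}+\frac1{10n}$, then the condition "$R\ge0$ and $|\mathrm{Rm}|^2\le\theta|\mathrm{Ric}|^2$" is preserved by the Ricci flow on closed $n$-manifolds.*

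**Optimality.** The Einstein product $S^k\times S^l$, with $k+l=n$ and $k,l\ge2$, has
$$|W|^2=\frac{2R^2}{n^2}\Big(1+\frac1{k-1}+\frac1{l-1}-\frac1{n-1}\Big).$$
So the order $n^{-2}$ in (1.1) cannot be improved. I do not claim that the factor $1/10$ is optimal, and I do not determine the sharp gap for $5\le n\le9$.

**Method.** We show that, under (1.1), the ratio $|\mathrm{Rm}|/|\mathrm{Ric}|$ is nonincreasing along Hamilton's ODE (Proposition 4). Every cylinder is an equality case, so a bound for the cubic Weyl term by a multiple of $|W|^3$ is not enough. Proposition 3 gives a bound that is exact on all cylinders.

The use of quotients of curvature norms goes back to Hamilton and Huisken [Hu]. Integrating the resulting inequalities on a shrinker follows [NW, PW]. To my knowledge, invariant cones bounding $|W|/R$ alone were first studied, in high dimensions, in unpublished work of Böhm and Wilking. That work is not used here.

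## 2. Algebraic preliminaries

Let $A$ be an algebraic curvature tensor on $\mathbb R^n$, with sectional curvatures $A_{ijij}$ and Weyl part $A_W$. Put
$$(A,B)=\tfrac12\sum A_{ijkl}B_{ijkl},\qquad \|A\|^2=(A,A)=\tfrac12|A|^2 .$$
Let $\hat A$ be the self-adjoint operator on 2-tensors given by $(\hat Ah)_{ik}=\sum_{j,l} A_{ijkl}h_{jl}$. Define
$$Q(A)_{ijkl}=\sum_{p,q}\Big(\tfrac12A_{ijpq}A_{klpq}+A_{ipkq}A_{jplq}-A_{iplq}A_{jpkq}\Big),\qquad T(A)=(Q(A),A).$$
Thus $Q(A)$ is Hamilton's $A^2+A^\#$.

We use two standard facts [Ha, Hu, BW]. First, if $Q(A,B)$ is the polarization of $Q$, then $(Q(A,B),C)$ is symmetric in $A,B,C$. Hence
$$T(A+B)=T(A)+3(Q(A),B)+3(A,Q(B))+T(B). \tag{2.1}$$
Second,
$$\mathrm{Ric}(Q(A))=\hat A(\mathrm{Ric}(A)),\qquad R(Q(A))=|\mathrm{Ric}(A)|^2. \tag{2.2}$$

For a symmetric array $(k_{ij})_{i\ne j}$, let $[k_{ij}]$ be the curvature tensor with $A_{ijij}=-A_{ijji}=k_{ij}$ and no other nonzero components. Then $(B,[k_{ij}])=\sum_{i\ne j}B_{ijij}k_{ij}$, and
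$$Q([k_{ij}])=\Big[k_{ij}^2+\sum_{l\ne i,j}k_{il}k_{jl}\Big]. \tag{2.3}$$
The tensor $[k_{ij}]$ is a Weyl tensor exactly when all row sums $\sum_{j\ne i}k_{ij}$ vanish. We write $k_{ij}\equiv k'_{ij}$ if the difference has the form $c_i+c_j$. Such arrays define tensors with the same Weyl part.

If the traceless Ricci tensor of $A$ is $\pm\operatorname{diag}(e_i)$, then
$$Q(A)_W=Q(A_W)+\tfrac1{n-2}[e_ie_j]_W. \tag{2.4}$$
To see this, write $A=A_W+[b_i+b_j]$ with $b_i=\pm e_i/(n-2)+\text{const}$. By (2.2), $Q$ maps pairs of Weyl tensors to Weyl tensors. By the symmetry above, the mixed term of $Q(A)$ therefore has no Weyl part. Finally, (2.3) gives $Q([b_i+b_j])_W=(n-2)[b_ib_j]_W$.

**Lemma 1.** *Let $A$ be an algebraic curvature tensor and put $N_i=\frac12\sum_{j,k,l}A_{ijkl}^2$, so that $\sum N_i=\|A\|^2$. Then:*

(a) $|T(A)|\le\frac52\|A\|^3$.

(b) *For $i\ne j$,* $\ |Q(A)_{ijij}-A_{ijij}^2|\le\sqrt{(N_i-A_{ijij}^2)(N_j-A_{ijij}^2)}$.

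*Proof.* (a) Assume $\|A\|=1$. The operator $\hat A$ splits into its restrictions $A_S$ and $A_\Lambda$ to symmetric and skew tensors. By the Bianchi identity, $(A_\Lambda h)_{ij}=\frac12\sum A_{ijkl}h_{kl}$. Therefore $\operatorname{tr}A_\Lambda^2=\frac12$ and $\operatorname{tr}A_S^2=\frac32$. The definition of $Q$ gives
$$T(A)=2\operatorname{tr}A_\Lambda^3+\operatorname{tr}\hat A^3=3\operatorname{tr}A_\Lambda^3+\operatorname{tr}A_S^3 .$$
If $h$ is symmetric with eigenvalues $h_i$, then in an eigenbasis $|\langle A_Sh,h\rangle|=|(A,[h_ih_j])|\le|h|^2$. So the squared eigenvalues of $A_S$ lie in $[0,1]$ and sum to $\frac32$. By convexity, $|\operatorname{tr}A_S^3|\le1+2^{-3/2}$. Hence $|T(A)|\le 1+4\cdot2^{-3/2}=1+\sqrt2<\frac52$.

(b) Take $(i,j)=(1,2)$. For $p,q\ge3$ put
$$B_{pq}=A_{1p1q},\qquad C_{pq}=A_{2p2q},\qquad \Omega_{pq}=A_{12pq}.$$
By the Bianchi identity, $A_{1p2q}=S_{pq}+\frac12\Omega_{pq}$ with $S$ symmetric. Let $J=\sum_{p\ge3}(A_{121p}^2+A_{122p}^2)+\frac34|\Omega|^2$. Expanding the definitions gives
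$$Q(A)_{1212}-A_{1212}^2=J-|S|^2+\langle B,C\rangle,$$
$$N_1-A_{1212}^2\ge J+|S|^2+|B|^2,\qquad N_2-A_{1212}^2\ge J+|S|^2+|C|^2 .$$
Now apply the Cauchy–Schwarz inequality. ∎

## 3. The Weyl tensor generated by the Ricci tensor

Fix a nonzero $e\in\mathbb R^n$ with $\sum e_i=0$, and let $V=[e_ie_j]_W$. Define
$$s=\sum e_i^2,\qquad \tau=\frac1s\sum e_i^3,\qquad z_i=e_i^2-\tau e_i-\frac sn .$$
Then $\sum z_i=\sum e_iz_i=0$. The vector $z$ vanishes exactly when $e$ takes two values, as it does on a cylinder. Put
$$\varepsilon=\frac{n-2}{n}s-\frac{n-1}{n-2}\tau^2,\qquad \chi=\frac{n}{n-1}s\,\varepsilon,\qquad \zeta=\sqrt{\tfrac n{n-2}}\,|z|,$$
$$x_i=\sqrt{\tfrac{n-1}{n-2}}\,z_i,\qquad Z=\frac{2n(n-1)}{(n-2)^2}\sum z_i^3 .$$
Note that $|x|\le\zeta$. We write $V_{ij}=V_{ijij}$. Sums over pairs are always taken over ordered pairs $i\ne j$.

**Lemma 2.**

(a) $\|V\|^2+\zeta^2=\chi$.

(b) $Q(V)=\varepsilon V+[x_ix_j-V_{ij}(z_i+z_j)]_W$.

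(c) $T(V)=\varepsilon(\chi-3\zeta^2)-3\sum V_{ij}x_ix_j-Z$, *and* $|Z|\le2\zeta^3$.

*Proof.* Let $\nu=n-2$, $c=\varepsilon/\nu$, $y_i=e_i+\tau/\nu$ and $H=\sum y_i=n\tau/\nu$. Then
$$y_i^2=Hy_i+c+z_i,\qquad \sum z_i=\sum y_iz_i=0. \tag{3.1}$$
Consequently
$$|y|^2=H^2+nc,\qquad \sum y_i^2z_i=|z|^2,\qquad y_i^3=(H^2+c)y_i+Hc+Hz_i+y_iz_i .$$
The array $y_iy_j\equiv e_ie_j$ has row sums $Hy_i-y_i^2=-c-z_i$. Hence $V=[V_{ij}]$ with
$$V_{ij}=y_iy_j+\frac{z_i+z_j}{\nu}+\frac c{n-1}. \tag{3.2}$$
It follows that
$$\begin{aligned}\sum_{j\ne i}V_{ij}y_j&=y_i|y|^2-y_i^3+\frac{z_i(H-2y_i)}\nu+\frac{c(H-y_i)}{n-1}\\&=\frac{n\varepsilon}{n-1}e_i-\frac{n-3}{\nu}Hz_i-\frac n\nu y_iz_i .\end{aligned}\tag{3.3}$$

(a) We have $\|V\|^2=\sum V_{ij}y_iy_j$. Multiplying (3.3) by $y_i$ and summing gives $\|V\|^2=\chi-\zeta^2$.

(b) By (2.3), the array of $Q([y_iy_j])$ is $y_i^2y_j^2+|y|^2y_iy_j-y_i^3y_j-y_iy_j^3$. Substituting the formulas for $y_i^2$, $y_i^3$ and $|y|^2$ shows that it is
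$$\equiv \varepsilon\,y_iy_j+z_iz_j-y_iy_j(z_i+z_j).$$
By (3.2), $y_iy_j(z_i+z_j)\equiv V_{ij}(z_i+z_j)-\frac2\nu z_iz_j$. The traceless Ricci tensor of $[y_iy_j]$ is $-\operatorname{diag}(z_i)$. So (2.4) gives
$$Q(V)=\varepsilon V+\big[(1+\tfrac2\nu-\tfrac1\nu)z_iz_j-V_{ij}(z_i+z_j)\big]_W,$$
which is (b).

(c) Put $\Sigma=\sum V_{ij}z_iz_j$, $Y=\sum y_i^2z_i^2$ and $Z_3=\sum z_i^3$. Since $V$ has zero row sums, (3.2) gives
$$\sum_{j\neq i}V_{ij}^2=y_i\sum_{j\ne i}V_{ij}y_j+\frac1\nu\sum_{j\ne i}V_{ij}z_j .$$
Multiply by $z_i$, sum over $i$, and use (3.3):
$$\sum V_{ij}^2z_i=\frac{n\varepsilon}{n-1}|z|^2-\frac{n-3}\nu H\sum y_iz_i^2-\frac n\nu Y+\frac\Sigma\nu .$$
From (3.1) and (3.2), respectively,
$$H\sum y_iz_i^2=Y-Z_3-c|z|^2,\qquad -Y=\Sigma+\frac2\nu Z_3+\frac c{n-1}|z|^2 .$$
Substituting these gives
$$\sum V_{ij}^2z_i=nc|z|^2+\frac{2(n-1)}\nu\Sigma+\frac{n(n-1)}{\nu^2}Z_3 .$$
Equivalently, $\sum V_{ij}^2(z_i+z_j)=2\varepsilon\zeta^2+4\sum V_{ij}x_ix_j+Z$. Pairing (b) with $V$ and using (a) now gives the formula for $T(V)$.

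By (a), $\varepsilon\ge0$. This is Okumura's inequality $|\sum e_i^3|\le\frac{n-2}{\sqrt{n(n-1)}}|e|^3$, and it holds for every vector with zero sum. Applied to $z$, it gives $|Z|\le\frac{2\sqrt{(n-1)(n-2)}}{n}\zeta^3\le2\zeta^3$. ∎

## 4. A cubic estimate that is exact on cylinders

Set $K=\sqrt{79}/2$, so that $\frac52<K<\sqrt{20}$.

**Proposition 3.** *Let $e$ be as in Section 3. Let $W$ be any algebraic Weyl tensor, put $w=\|W\|$, and suppose that $\kappa:=(W,V)/s>0$. Then $\chi>0$, and $\alpha^2:=\kappa^2s^2/\chi$ satisfies $\alpha^2\le w^2$, with equality only if $W$ is a multiple of $V$. Moreover,*
$$T(W)\le\frac{n-1}n\,\kappa\,\alpha^2+K\,w\,(w^2-\alpha^2).$$

*Proof.* Since $V\ne0$, Lemma 2(a) gives $\chi>0$. Rescaling $e$ does not change $\kappa$ or $\alpha^2$. The quantity $(W,V)$ is homogeneous of degree two in $e$, and $\chi$ is homogeneous of degree four. So we may assume $(W,V)=\chi$. Then $\alpha^2=\chi$ and $\frac{n-1}n\kappa=\varepsilon$.

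Put $U=W-V$, $U_{ij}=U_{ijij}$, $u=\|U\|$ and $v=\|V\|$. By Lemma 2(a),
$$(U,V)=\zeta^2,\qquad w^2=v^2+u^2+2\zeta^2,\qquad \delta^2:=w^2-\alpha^2=u^2+\zeta^2. \tag{4.1}$$
This proves the assertions about $\alpha^2\le w^2$.

Expand $T(V+U)$ by (2.1) and use Lemma 2(b),(c). The terms $\pm3\varepsilon\zeta^2$ cancel. With $G_{ij}=Q(U)_{ijij}-x_ix_j$ we obtain
$$T(W)-\varepsilon\chi=3\sum V_{ij}\big(G_{ij}-U_{ij}(z_i+z_j)\big)+\Big(T(U)+3\sum U_{ij}x_ix_j-Z\Big). \tag{4.2}$$

*The first term.* Let $N_i$ be as in Lemma 1 for the tensor $U$. Put $X_i=N_i+x_i^2$ and $L_{ij}=U_{ij}(x_i+x_j)$. Then $\sum X_i\le\delta^2$, and
$$G_{ij}+\sqrt{-1}\,L_{ij}=\big(Q(U)_{ijij}-U_{ij}^2\big)+\big(U_{ij}+\sqrt{-1}\,x_i\big)\big(U_{ij}+\sqrt{-1}\,x_j\big).$$
By Lemma 1(b) and Cauchy–Schwarz,
$$\sqrt{G_{ij}^2+L_{ij}^2}\le\sqrt{(N_i-U_{ij}^2)(N_j-U_{ij}^2)}+\sqrt{(U_{ij}^2+x_i^2)(U_{ij}^2+x_j^2)}\le\sqrt{X_iX_j}.$$
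Since $\sum_{j\ne i}U_{ij}^2\le N_i$, we also have $\sum L_{ij}^2\le4\sum_i x_i^2N_i\le\sum_i X_i^2$. Adding the two estimates,
$$\sum G_{ij}^2+2\sum L_{ij}^2\le\sum_{i\ne j}X_iX_j+\sum_iX_i^2\le\delta^4 .$$
Because $|U_{ij}(z_i+z_j)|\le|L_{ij}|$, the first term of (4.2) is at most
$$3v\Big(\big(\textstyle\sum G_{ij}^2\big)^{1/2}+\big(\sum L_{ij}^2\big)^{1/2}\Big)\le3\sqrt{3/2}\;v\,\delta^2 .$$

*The second term.* Let $d=\sqrt{u^2+2\zeta^2}$. Then $u\delta+\zeta^2\le d\delta$, because
$$(u\delta+\zeta^2)^2=u^2\delta^2+\zeta^2(2u\delta+\zeta^2)\le u^2\delta^2+2\zeta^2\delta^2 .$$
By Lemmas 1(a) and 2(c), the second term of (4.2) is at most
$$\tfrac52u^3+3u\zeta^2+2\zeta^3=\tfrac52u\delta^2+\zeta^2\big(\tfrac12u+2\zeta\big)\le\tfrac52\delta(u\delta+\zeta^2)\le\tfrac52d\,\delta^2 .$$

Finally, $v^2+d^2=w^2$ by (4.1), and $\frac{27}2+\frac{25}4=K^2$. So Cauchy–Schwarz gives $T(W)-\varepsilon\chi\le Kw\delta^2$. ∎

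## 5. The monotonicity inequality

Let $A$ be an algebraic curvature tensor with scalar curvature $R>0$, Ricci tensor $\mathrm{Ric}$ and Weyl part $W$. Assume (1.1), that is, $\|W\|^2\le R^2/(20n^2)$. Define the positive numbers
$$\phi=|\mathrm{Ric}|,\qquad \psi=\Big(\frac{R^2}{(n-1)(n-2)}-\|W\|^2\Big)^{1/2}.$$
The orthogonal decomposition of $A$ gives
$$|A|^2=\tfrac4{n-2}\phi^2-2\psi^2. \tag{5.1}$$
Put
$$\mathcal E(A)=\frac{R\,\phi^2}{(n-1)(n-2)}-(Q(A),W)-\frac{\psi^2}{\phi^2}\langle\hat A\,\mathrm{Ric},\mathrm{Ric}\rangle .$$
By (2.2), along the ODE $\frac{d}{dt}A=Q(A)$ we have
$$\frac d{dt}\log\frac\psi\phi=\frac{\mathcal E(A)}{\psi^2}. \tag{5.2}$$
Work in an eigenbasis of $\mathrm{Ric}$, and write its eigenvalues as $\lambda_i=\frac Rn-e_i$.

**Proposition 4.** *Under these assumptions, $\mathcal E(A)\ge0$. If $\mathcal E(A)=0$, then $W$ is a multiple (possibly zero) of $[e_ie_j]_W$.*

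*Proof.* **Step 1: a formula for $\mathcal E$.** Scale so that $R=n-1$. Put
$$a=\frac{n-1}n,\qquad b=\frac{n-2}{n-1},\qquad w=\|W\|\le\frac a{\sqrt{20}}<\frac14 .$$
If $e=0$, then $\mathcal E=aw^2-T(W)\ge w^2(a-\frac52w)$ by (2.4) and Lemma 1(a), and both claims follow.

So let $e\ne0$. With the notation of Section 3, define
$$\xi=\frac s{n-1},\qquad \ell=a+\xi,\qquad \sigma=\frac{n\tau}{n-2},\qquad \kappa=\frac{(W,V)}s,$$
$$\gamma=\xi-\frac{\sigma^2}n,\qquad \beta=\xi+\frac{1-2\sigma}n-\kappa .$$
Since $(W,V)=(W,[e_ie_j])$, we have $|\kappa|\le w<\frac14$. Also $\chi=(n-2)s\gamma$, so $\gamma\ge0$ by Lemma 2(a).

We have
$$\phi^2=(n-1)\ell,\qquad \sum\lambda_i^3=(n-1)(a^2+3a\xi-\tau\xi),\qquad A_{ijij}=W_{ijij}+\frac{\lambda_i+\lambda_j-1}{n-2}.$$
Hence
$$\langle\hat A\,\mathrm{Ric},\mathrm{Ric}\rangle=\kappa s+\frac{(2n-1)\phi^2-2\sum\lambda_i^3-(n-1)^2}{n-2}=(n-1)\mu,$$
where
$$\mu=a^2+\xi\Big(2-\frac3n+\kappa+\frac{2\sigma}n\Big)=\ell^2-\xi\beta. \tag{5.3}$$
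By (2.4), $(Q(A),W)=T(W)+\xi\kappa/b$. Since $\psi^2=\frac1b-w^2$, this gives
$$\mathcal E=\frac{\ell-\xi\kappa}b-T(W)-\psi^2\frac\mu\ell, \tag{5.4}$$
or equivalently
$$\ell\,\mathcal E=\mu w^2-\ell\,T(W)+\frac\xi b(\beta-\ell\kappa). \tag{5.5}$$

**Step 2: reduction to $\sigma\ge0$.** Replace $e$ by $-e$, keeping $R$ and $W$ fixed. This leaves $\xi,\kappa,\psi$ and $V$ unchanged and reverses the sign of $\sigma$. By (5.3) and (5.4), the choice with $\sigma\ge0$ has the smaller value of $\mathcal E$. So it suffices to prove both claims for $\sigma\ge0$.

In that case, since $2-\frac3n+\kappa\ge1$, formula (5.3) gives
$$\mu\ge a^2+\xi\ge a\ell>K\ell w. \tag{5.6}$$

**Step 3: the case $\beta\ge\ell\kappa$.** By (5.5) and Lemma 1(a),
$$\ell\,\mathcal E\ge w^2\big(\mu-\tfrac52\ell w\big).$$
By (5.6), this is nonnegative and vanishes only if $W=0$.

**Step 4: the case $\beta<\ell\kappa$.** Here
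$$(\ell+1)\kappa>\beta+\kappa=\gamma+\frac{(1-\sigma)^2}n\ge0 .$$
So $\kappa>0$ and Proposition 3 applies, with $\gamma>0$ and $\alpha^2=\xi\kappa^2/(b\gamma)$. Inserting it in (5.5) gives
$$\ell\,\mathcal E\ge(\mu-K\ell w)(w^2-\alpha^2)+\frac{\xi}{b\gamma}F,\qquad F:=\kappa^2(\mu-a\ell\kappa)+\gamma(\beta-\ell\kappa). \tag{5.7}$$

The definitions of $\ell$, $\beta$ and $\gamma$ give
$$\gamma=\kappa(\ell-a\kappa)+(1-\kappa)\beta-\frac{(1-\kappa-\sigma)^2}n .$$
Substitute this and $\mu=\ell^2-\xi\beta$ into $F$. The terms $\pm\kappa^2\ell(\ell-a\kappa)$ cancel, leaving
$$F=(1-\kappa)\beta^2+\kappa\beta\big(-\xi\kappa+\ell-a\kappa-\ell(1-\kappa)\big)+\frac{(1-\kappa-\sigma)^2}n(\ell\kappa-\beta).$$
The middle term vanishes because $\ell=a+\xi$. The other two terms are nonnegative, so $F\ge0$.

By (5.6) and (5.7), $\mathcal E\ge0$. Equality forces $w^2=\alpha^2$, and then $W$ is a multiple of $V$ by Proposition 3. ∎

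## 6. Proofs of the main results

Let $\Delta_f=\Delta-\nabla_{\nabla f}$. On a shrinker, Hamilton's evolution equation for the curvature becomes $\Delta_f\mathrm{Rm}=\mathrm{Rm}-2Q(\mathrm{Rm})$; see, for example, [PW]. In particular,
$$\Delta_fR=R-2|\mathrm{Ric}|^2,\qquad \Delta_f\mathrm{Ric}=\mathrm{Ric}-2\widehat{\mathrm{Rm}}(\mathrm{Ric}),\qquad \Delta_fW=W-2Q(\mathrm{Rm})_W. \tag{6.1}$$
We also use three published facts, valid on every shrinker:

* $R\ge0$ (B.-L. Chen [Ch]);
* $\int_M|\mathrm{Ric}|^2e^{-f}<\infty$ (Munteanu–Sesum [MS]);
* $\pi_1(M)$ is finite (Wylie [Wy]).

### Proof of Theorem A

Suppose first that $R$ vanishes somewhere. The strong maximum principle and (6.1) give $R\equiv0$ and $\mathrm{Ric}\equiv0$. By (1.1), $M$ is flat. Since $\pi_1(M)$ is finite, $M=\mathbb R^n$.

From now on let $R>0$. Then $\phi$ and $\psi$, evaluated on $\mathrm{Rm}$, are smooth positive functions on $M$.

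**Step 1: a differential inequality.** By (6.1),
$$\phi\,\Delta_f\phi=\phi^2-2\langle\widehat{\mathrm{Rm}}\,\mathrm{Ric},\mathrm{Ric}\rangle+\phi^2\big|\nabla(\mathrm{Ric}/\phi)\big|^2 .$$
Let $r=R/\sqrt{(n-1)(n-2)}$. Since $r^2=\psi^2+\|W\|^2$, Cauchy–Schwarz gives $|\nabla r|^2\le|\nabla\psi|^2+\|\nabla W\|^2$. Hence
$$\psi\,\Delta_f\psi\le r\Delta_fr-(W,\Delta_fW)=\psi^2-2\Big(\frac{R\,\phi^2}{(n-1)(n-2)}-(Q(\mathrm{Rm}),W)\Big).$$
Combining these with Proposition 4,
$$D:=\frac{\Delta_f\phi}\phi-\frac{\Delta_f\psi}\psi\ \ge\ \frac{2\mathcal E(\mathrm{Rm})}{\psi^2}+\big|\nabla(\mathrm{Ric}/\phi)\big|^2\ \ge\ 0. \tag{6.2}$$

**Step 2: integration.** The function $h=\phi/\psi$ satisfies
$$\operatorname{div}(\psi^2e^{-f}\nabla h)=\phi\psi D\,e^{-f}.$$
Multiply by $\eta^2h$, where $\eta$ is a compactly supported Lipschitz function, and integrate by parts:
$$\int\eta^2\phi^2D\,e^{-f}=-\int\psi^2\big(\eta^2|\nabla h|^2+2\eta h\langle\nabla\eta,\nabla h\rangle\big)e^{-f}\le\int|\nabla\eta|^2\phi^2e^{-f}.$$
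Choose $\eta=1$ on the ball of radius $\rho$ about a fixed point, with $|\nabla\eta|\le1/\rho$, and let $\rho\to\infty$. Since $\int\phi^2e^{-f}<\infty$, we get $D\equiv0$. By (6.2), the tensor $\mathrm{Ric}/\phi$ is parallel and $\mathcal E(\mathrm{Rm})\equiv0$.

**Step 3: the geometry.** Let $c_1,\dots,c_m$ be the distinct eigenvalues of $\mathrm{Ric}/\phi$. They are constant, and the eigenbundles are parallel. By de Rham's theorem, the universal cover splits as $M_1\times\dots\times M_m$ with $\mathrm{Ric}_{M_i}=c_i\phi\,g_i$.

By the equality case of Proposition 4, at each point $W$ is a multiple of $[e_ie_j]_W$. Hence $\mathrm{Rm}$ is invariant under the orthogonal group of each Ricci eigenspace. So the sectional curvature of each factor depends only on the point, and a factor with $c_i=0$ is flat.

We claim that $\phi$ is constant. If $c_i\ne0$, then $\dim M_i\ge2$ and $\phi$ is a function on $M_i$ alone. This proves the claim when two of the $c_i$ are nonzero.

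Otherwise there is exactly one nonflat factor, of some dimension $k\ge2$, and (1.2) holds at each point. For $k=2$ this gives $|W|^2/R^2=\frac{n-3}{n-1}\ge\frac13$, contrary to (1.1). So $k\ge3$, and Schur's lemma shows that $\phi$ is constant.

Thus $\mathrm{Ric}$ is parallel and each factor has constant curvature. On such a product $\widehat{\mathrm{Rm}}(\mathrm{Ric})=\mathrm{Ric}^2$, so (6.1) gives $\mathrm{Ric}=2\,\mathrm{Ric}^2$. The only possible Ricci eigenvalues are therefore $\frac12$ and $0$. Hence the universal cover is $S^k\times\mathbb R^{n-k}$ with $k\ge3$. The covering is finite because $\pi_1(M)$ is finite. ∎

### Proof of Corollary B

For $n\ge10$ we have $(n-1)(n-2)^2(n-3)\ge40n^2$. Indeed, at $n=10$ this reads $4032\ge4000$, and the left side divided by $n^2$ increases with $n$. So the hypothesis implies (1.1), and Theorem A applies.

The right side of (1.2) vanishes for $k=n$ and $k=n-1$. It equals $\frac{4}{(n-1)(n-2)^2(n-3)}$ for $k=n-2$, and it is strictly larger for $k<n-2$. The corollary follows. ∎

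### Proof of Corollary C

By (5.1), the condition defines the set
$$\mathcal C=\Big\{A:\ R\ge0,\quad |W|^2+\big(\tfrac4{n-2}-\theta\big)|\mathrm{Ric}|^2\le\tfrac{2R^2}{(n-1)(n-2)}\Big\}.$$
Since $\theta<\frac4{n-2}$, this is a closed convex $O(n)$-invariant cone, and $R>0$ on $\mathcal C\setminus\{0\}$. Using $|\mathrm{Ric}|^2\ge R^2/n$, we find on $\mathcal C\setminus\{0\}$ that
$$|W|^2\le\Big(\theta-\frac2{n-1}\Big)\frac{R^2}n<\frac{R^2}{10n^2}.$$
So Proposition 4 applies in a neighbourhood of $\mathcal C\setminus\{0\}$. By (5.1) and (5.2), $|A|/|\mathrm{Ric}|$ is nonincreasing there along $\frac d{dt}A=Q(A)$. By (2.2), $R$ is nondecreasing. Thus $\mathcal C$ is invariant under the ODE, and Hamilton's maximum principle [Ha] completes the proof. ∎
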